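\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*),leftmargin=*}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\interior}{\mathrm{int}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
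\newtheorem*{nrem}{Remark}

\begin{document}

\title{On Torelli groups, Dehn twists, and loops of circles in 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We simplify the proofs of two theorems in a note of Krannich and Kupers. The first says that the Torelli group of a closed simply-connected smooth $4$-manifold is generated by loops of framed $2$-spheres in its stabilisations. We prove it without Quinn's stable isotopy theorem or the light bulb theorem, using general position for circles in their place. The second, due to Saeki, says that the boundary Dehn twist is stably trivial. It follows by a cancellation argument.
\end{abstract}

\maketitle

This note gives simpler proofs of both theorems of Krannich--Kupers \cite{KK}. Throughout, $X$ is a closed simply-connected oriented smooth $4$-manifold, $W_g=\sharp^g(S^2\times S^2)$, and $W_{g,1}=W_g\setminus\interior(D^4)$.

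\subsection*{Torelli groups from loops of spheres}
Let $\Tor(X)\subset\Diff^+(X)$ consist of the diffeomorphisms acting trivially on integral homology, and let $\inc\colon\sqcup^gD^2\times S^2\hookrightarrow X\sharp W_{g,1}$ be the standard framed spheres, one in each summand. A loop of embeddings based at $\inc$ extends to an ambient isotopy, whose final diffeomorphism descends to $X$ after surgery on the spheres. The following was proved by Gay \cite{Gay} for $X=S^4$ and in \cite{KK} in general.

\begin{bigthm}[Gay, Krannich--Kupers]\label{thm:A}
This construction defines a surjective homomorphism
\[\colim_{g\to\infty}\,\pi_1(\Emb(\sqcup^gD^2\times S^2,X\sharp W_{g,1}),\inc)\longrightarrow\pi_0(\Tor(X)).\]
\end{bigthm}

\begin{nrem}\
\begin{enumerate}
\item In \cite{KK} this is a short deduction from two results: Kreck's, that elements of $\Tor(X)$ are pseudo-isotopic to the identity, and Quinn's, that pseudo-isotopy implies stable isotopy. The proofs of the latter start from the Cerf--Hatcher--Wagoner normal form of a pseudo-isotopy and then manipulate the $2$-spheres in its middle level. Quinn \cite{Quinn} uses finger and Whitney discs, in an argument completed in \cite{GGHKP}. Gabai \cite[Theorem 2.5]{Gabai} uses two applications of his light bulb theorem \cite{LBT} and the uniqueness of deaths. The direct approaches in \cite{Gay} and \cite[Section 2]{GH} also follow these spheres.
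\item We keep Kreck's theorem and the normal form, but follow the \emph{circles} at the two ends of the pseudo-isotopy. A stabilisation of $f\in\Tor(X)$ then factors into two diffeomorphisms, each produced by a loop of framed circles in $X$. Linear algebra shows that both act trivially on homology, and general position shows that both are therefore isotopic to the identity. The saving over \cite{KK} is that this argument replaces Quinn's theorem altogether.
\end{enumerate}
\end{nrem}

\subsection*{Stable triviality of Dehn twists}
Write $t_X\in\pi_0(\Diff_\partial(X\sharp D^4))$ for the Dehn twist in a collar of the boundary sphere.

\begin{bigthm}[Saeki]\label{thm:B}
For large $g$, the image of $t_X$ in $\pi_0(\Diff_\partial(X\sharp W_{g,1}))$ is trivial.
\end{bigthm}

\begin{nrem}\
\begin{enumerate}
\item This is a consequence of Saeki's description of stable mapping class groups \cite{Saeki}. The proof in \cite{KK} combines the theorems of Kreck, Quinn, Wall and Rokhlin with a computation of stable abelianisations and with work of Galatius--Randal-Williams \cite{GRW}.
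\item Our proof takes connected sum first with the oppositely oriented manifold $\overline X$, and then with $X$. It needs only Proposition~\ref{prop:stable} below and Wall's stable classification. An algebraic form of this cancellation, for the $E_8$ lattice, is one of the steps in \cite{KK}.
\end{enumerate}
\end{nrem}

We prove Theorem~\ref{thm:A} first. The symbol $\simeq$ between diffeomorphisms denotes isotopy.

\subsection*{Proof of Theorem~\ref{thm:A}}
The work lies in giving a direct proof of the following statement, which is usually obtained by combining \cite{Kreck} with \cite{Quinn,GGHKP} or \cite{Gabai}.

\begin{prop}\label{prop:stable}
Let $f\in\Tor(X)$ be the identity on a disc $D\subset X$. Then for some $g$ the diffeomorphism $f\sharp\id$ of $X\sharp W_g=(X\setminus\interior(D))\cup W_{g,1}$ is isotopic to the identity.
\end{prop}

\subsubsection*{Loops of circles}
Let $Z$ be a closed simply-connected $4$-manifold. The first lemma is known (see \cite[Section 2.1]{KosDax}), and we include an elementary proof.

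\begin{lem}\label{lem:circle}
A loop in $\Emb(S^1,Z)$ is null-homotopic if the torus it sweeps out is null-homologous.
\end{lem}

\begin{proof}
Taking the swept torus gives an isomorphism $\pi_1(\Map(S^1,Z))\cong\pi_2(Z)\cong\oH_2(Z)$, so the loop bounds a disc of smooth maps. Let $\Sigma$ be the codimension $2$ stratum of immersions with exactly one double point, at which the two tangent lines differ. All other non-embeddings have codimension at least $3$. A generic disc therefore consists of embeddings apart from finitely many transverse crossings of $\Sigma$, and the loop is a product of conjugates of meridians of $\Sigma$.

The stratum $\Sigma$ is connected. Indeed, after a reparametrisation and an ambient isotopy, any two of its elements agree near the preimages of the double point. The remaining arcs are homotopic relative to their ends since $\pi_1(Z)=1$, and a generic homotopy of arcs in dimension $4$ creates no double points. So it suffices to contract a single meridian.

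Take a curve that is embedded except for one cusp $s\mapsto(s^2,s^3,0,0)$ in a chart, and perturb it to
\[s\longmapsto(s^2,s^3,0,0)+\beta(s)\,s\,(0,\lambda_1,\lambda_2,\lambda_3),\]
where $\beta\ge0$ is an even bump function equal to $1$ near $0$ and $\lambda$ lies in a small $3$-ball. Only $s$ and $-s$ can have the same image, so this is an embedding unless $\lambda$ is on the ray $\lambda_2=\lambda_3=0$, $\lambda_1\le0$. For $\lambda_1<0$ the ray lies in $\Sigma$, and the $(\lambda_2,\lambda_3)$-plane is transverse to $\Sigma$. Thus a meridian lies in the complement of the ray in the ball, which is contractible.
\end{proof}

\subsubsection*{Transports}
A \emph{framed link} is an embedding $e\colon\sqcup^gS^1\times D^3\hookrightarrow Z$. The surgered manifold $Z_e$ is obtained by removing the core circles and gluing in $\sqcup^g\interior(D^2)\times S^2$ via $e(u,rv)\sim(ru,v)$ for $0<r<1$. Its \emph{belt spheres} are the copies of $\{0\}\times S^2$. Call a reparametrisation $k$ of a link \emph{linear} if it permutes the components and acts on each by an element of $\OO(2)\times\OO(3)$. If $\varphi\in\Diff(Z)$ satisfies $\varphi e=e'k$ with $k$ linear, then $\varphi$ and $k$ glue to a diffeomorphism $\hat\varphi\colon Z_e\to Z_{e'}$. We call $\hat\varphi$ a \emph{transport} if $\varphi\simeq\id$. Composites and inverses of transports are transports. This construction goes back to Wall \cite{WallDiff}, and it is studied as parametrised surgery in \cite{Gay,KosFramed}.

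\begin{lem}\label{lem:transport}
A transport $\hat\varphi\colon Z_e\to Z_e$ that acts trivially on $\oH_2(Z_e)$ is isotopic to the identity.
\end{lem}

\begin{proof}
We induct on the number $g$ of components. For $g=0$ there is nothing to prove. The exterior $U$ of the link is simply-connected, so the longitude $e_i(S^1\times\{v\})$ bounds a singular disc $C_i$ in $U$. The cycles $C_i\cup(D^2\times\{v\})$ in $Z_e$ are dual to the belt spheres, so the latter are linearly independent in homology. Writing $\varphi e=ek$, it follows that $k$ preserves each component and the orientation of each belt sphere. As $\varphi$ preserves orientation, $k$ lies in the connected group $(\SO(2)\times\SO(3))^g$, and by isotopy extension we may assume $\varphi e=e$.

Since $\hat\varphi$ fixes the class of $C_1\cup(D^2\times\{v\})$, the cycle $\varphi(C_1)-C_1$ in $U$ is null-homologous in $Z_e$. The map $\oH_2(U)\to\oH_2(Z_e)$ is injective, because $Z_e$ is built from $U$ with cells of dimensions $2$ and $4$. So this cycle is null-homologous in $U$, and hence in $Z$. Choose an isotopy $\varphi_t$ from $\id$ to $\varphi$. The trace of $C_1$ under $\varphi_t$ is a homology between this cycle and, up to sign, the torus swept out by $\partial C_1$. By Lemma~\ref{lem:circle}, the loop $\varphi_te_1$ thus becomes null-homotopic when its framing is forgotten.

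The fibre of $\Emb(S^1\times D^3,Z)\to\Emb(S^1,Z)$ is equivalent to $\Map(S^1,\OO(3))$, whose fundamental group is $\pi_1(\SO(3))$ since $\pi_2(\SO(3))=0$. So $\varphi_te_1$ is homotopic to $e_1\circ(\id\times R_t)$ for a loop $R_t$ in $\SO(3)$. Lifting this homotopy to $\Diff(Z)$ relative to the endpoints, we may assume that the two loops are equal. Then $\varphi_t$ induces an isotopy of the simply-connected manifold $Z_{e_1}$, starting at the identity. This exhibits $\hat\varphi$ as a transport for the remaining $g-1$ components, viewed as a link in $Z_{e_1}$, and the inductive hypothesis applies.
\end{proof}

\subsubsection*{The normal form}
By a \emph{pair} we mean a Morse function $h\colon X\times[0,1]\to[0,1]$ with $h^{-1}(i)=X\times\{i\}$ for $i=0,1$ and no critical points on the boundary, together with a gradient-like vector field. If there are no critical points at all, flowing from bottom to top gives a diffeomorphism of $X$, the \emph{holonomy}, and each disc in the bottom sweeps out a \emph{flow box} $D^4\times[0,1]$. A pair is \emph{good} if its critical points are $g$ points of index $2$ below level $1/2$ and $g$ points of index $3$ above it, and no trajectory joins two points of equal index.

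The \emph{model} is the good pair on $D^4\times[0,1]$ created by a standard birth. It is a rescaled and cut-off version of $x^3-x-|y|^2+|z|^2$ on $\bfR\times\bfR^2\times\bfR^2$, and it equals the height function with the vertical vector field near the boundary. It is invariant under $\OO(2)\times\OO(2)$ acting on $(y,z)\in D^4$. In its middle level, the ascending sphere $B$ of the index $2$ point and the descending sphere $A$ of the index $3$ point meet transversely in one point.

We use the following two classical results. The first is \cite[Theorem 1]{Kreck}.

\begin{thm}[Kreck]\label{thm:kreck}
Every $f\in\Tor(X)$ is pseudo-isotopic to the identity: some diffeomorphism of $X\times[0,1]$ restricts to $\id$ on $X\times\{0\}$ and to $f$ on $X\times\{1\}$.
\end{thm}

\begin{thm}[Cerf, Hatcher--Wagoner]\label{thm:cerf}
Let $f\in\Diff(X)$ be pseudo-isotopic to the identity. Then for some $g$ there are two pairs without critical points, with holonomies $f_0\simeq\id$ and $f_1\simeq f$ and each with $g$ disjoint flow boxes, such that the pairs obtained by inserting the model into these boxes are joined by a path of good pairs.
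\end{thm}

This is the ``nested eye'' form without handle slides of \cite[Chapter VI, Proposition 3]{HW}, which applies because $\mathrm{Wh}_2(1)=0$, with births and deaths made standard as in \cite[Chapter III]{Cerf}. The two pairs are the members of the family just before the births and just after the deaths, and the boxes are disjoint because births and deaths are independent. See \cite[Sections 2.2 and 3.1]{KMPW} for this form in dimension $4$.

Given a good pair and small Morse charts, the descending circles of the index $2$ points form a framed link $e$ in the bottom copy of $X$. The ascending circles of the index $3$ points form a framed link $e'$ in the top copy. The flow identifies the middle level with the surgery on either link \cite[Theorem 3.13]{Milnor}, which gives a diffeomorphism
\[\mu\colon X_e\cong h^{-1}(1/2)\cong X_{e'}.\]
For the model we obtain framed circles $c,c'$ in $D^4$ and a diffeomorphism $\sigma\colon(D^4)_c\to(D^4)_{c'}$ that is the identity near the boundary. The belt spheres of $c$ and $c'$ are $B$ and $A$. The manifold $(D^4)_c$ is a punctured $S^2$-bundle over $S^2$, and it is $W_{1,1}$ because $A$ and $B$ span a hyperbolic form.

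For an embedding $d\colon\sqcup^gD^4\hookrightarrow X$, let $\sigma_d\colon X_{dc}\to X_{dc'}$ be $\sigma$ in each disc and the identity elsewhere. Inserting the model into the flow boxes over $d$, in a pair with holonomy $\psi$, gives $e=dc$, $e'=\psi dc'$ and $\mu=\hat\psi\sigma_d$. Note also that $\sigma_{\alpha d}=\hat\alpha\sigma_d\hat\alpha^{-1}$ for $\alpha\in\Diff(X)$.

\begin{lem}\label{lem:factor}
Let $f$ and $D$ be as in Proposition~\ref{prop:stable}. There are an orientation-preserving embedding $d\colon\sqcup^gD^4\hookrightarrow\interior(D)$, a transport $a$ of $X_{dc'}$, and a transport $b$ of $X_{dc}$ fixing the homology class of each belt sphere, such that $\hat f\sigma_d\simeq a\,\sigma_d\,b$.
\end{lem}

\begin{proof}
Apply Theorems~\ref{thm:kreck} and~\ref{thm:cerf}, and let $d_0,d_1\colon\sqcup^gD^4\hookrightarrow X$ be the bottoms of the two sets of boxes. Choose Morse charts continuously along the path. Rescaling deforms the transition between two such charts to a linear map, so we may assume that at both ends they are those of the model up to orthogonal changes of the ascending and descending coordinates. We obtain a path $(e_t,e'_t,\mu_t)$ which for $i=0,1$ is $(d_ic,\,f_id_ic',\,\hat f_i\sigma_{d_i})$, up to linear reparametrisation of the links.

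As in \cite{Gay} and \cite[Construction 3.1]{KMPW}, isotopy extension gives paths of transports $p_t\colon X_{e_0}\to X_{e_t}$ and $q_t\colon X_{e'_0}\to X_{e'_t}$ starting at the identity. Then $q_t^{-1}\mu_tp_t$ is an isotopy, so
\begin{equation}\label{equ:ends}
\hat f_1\,\sigma_{d_1}\simeq q_1\,\hat f_0\,\sigma_{d_0}\,p_1^{-1}.
\end{equation}
We are free to renumber the discs and to precompose them with symmetries of the model. A reflection in $y$ reverses the orientation of $D^4$ but not that of $B$, and a reflection in $z$ reverses both. We may therefore assume that $d_0$ and $d_1$ preserve orientation, and that $p_1$ preserves the numbering and orientations of the belt spheres.

Pick any orientation-preserving $d$ with image in $\interior(D)$. The disc theorem gives $\alpha_i\simeq\id$ with $\alpha_id=d_i$. Substituting $\sigma_{d_i}=\hat\alpha_i\sigma_d\hat\alpha_i^{-1}$ into \eqref{equ:ends} yields the claim, with
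\[a=(\hat f\hat\alpha_1^{-1}\hat f_1^{-1})\,q_1\,(\hat f_0\hat\alpha_0)\qquad\text{and}\qquad b=\hat\alpha_0^{-1}\,p_1^{-1}\,\hat\alpha_1.\]
These are transports since $f_1\simeq f$ and $f_0\simeq\id$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Use $\sigma_d$ to identify $X_{dc}$ with $X_{dc'}$. This manifold is $X\sharp W_g$, and Lemma~\ref{lem:factor} says that $f\sharp\id\simeq ab$. We have
\[\oH_2(X\sharp W_g)=\oH_2(X)\oplus\cA\oplus\cB,\]
where $\cA$ and $\cB$ are spanned by the belt spheres of $dc'$ and $dc$, and are dual under the intersection form. For $x\in\oH_2(X)$, the class $b_*x-x$ comes from the exterior of $dc$ and vanishes in $X$. It is thus a sum of meridians, so lies in $\cB$. Likewise $a_*x-x\in\cA$. Moreover $a_*\cA=\cA$, and $b_*$ is the identity on $\cB$.

Since $f\sharp\id$ acts trivially on homology, $b_*=a_*^{-1}$. Hence $b_*$ preserves $\cA$, and it is the identity there by duality with $\cB$. Also $b_*x-x=b_*(x-a_*x)\in\cA\cap\cB=0$ for $x\in\oH_2(X)$. So $b_*=\id$ and $a_*=\id$. Lemma~\ref{lem:transport}, applied to each of the two links, gives $a\simeq\id$ and $b\simeq\id$.
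\end{proof}

\subsubsection*{Conclusion}
The rest is the argument of \cite{KK} in shortened form. For a closed simply-connected oriented $4$-manifold $N$, restricting diffeomorphisms to a disc gives an exact sequence
\begin{equation}\label{equ:twist}
\pi_1(\Fr^+(N))\longrightarrow\pi_0(\Diff_\partial(N\sharp D^4))\longrightarrow\pi_0(\Diff^+(N)),
\end{equation}
where $\Fr^+(N)$ is the oriented frame bundle. The first group is generated by a full rotation of a frame, which maps to $t_N$.

The homomorphism in Theorem~\ref{thm:A} is defined as follows. Let $V\subset X\sharp W_{g,1}$ be the exterior of $\inc$. Isotopy extension sends a loop to an element of $\pi_0(\Diff_\partial(V))$. Gluing $g$ copies of $S^1\times D^3$ and a $4$-disc to $V$ turns $W_{g,1}$ into $S^4$ and so gives $X$, and we extend by the identity. This is compatible with increasing $g$ when all summands are surgered in the same way. The result lies in $\pi_0(\Tor(X))$, since $\oH_2(V)$ injects into $\oH_2(X\sharp W_{g,1})$, where the action is trivial, and surjects onto $\oH_2(X)$.

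Now let $f\in\Tor(X)$, and isotope it to be the identity on a disc. By Proposition~\ref{prop:stable} and \eqref{equ:twist}, for some $g$ there is a power $\tau$ of the boundary twist of $X\sharp W_{g,1}$ such that $\tau\circ(f\sharp\id)$ is isotopic to the identity relative to the boundary. This diffeomorphism fixes $\inc$, so the isotopy restricts to a loop of embeddings. The image of that loop is $f$ composed with a twist around a disc in $X$, and the twist is undone by rotating the disc. This proves Theorem~\ref{thm:A}.\qed

\subsection*{Proof of Theorem~\ref{thm:B}}
We show more generally that every $f\in\Diff_\partial(X\sharp D^4)$ acting trivially on homology is stably isotopic to the identity relative to the boundary. We need two known cases in which $t_N$ is trivial (see \cite[Corollary A.5]{OP} and \cite[Proposition 3.7]{Giansiracusa}), both of which can be read off from \eqref{equ:twist}.
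\begin{enumerate}
\item\label{it:nonspin} If $N$ is not spin, the boundary map $\pi_2(N)\to\pi_1(\SO(4))$ given by $w_2$ is onto. So $\pi_1(\Fr^+(N))=0$ and $t_N$ is trivial.
\item\label{it:W} We have $W_n=\partial(P\times D^2)$, where $P$ is $D^3$ with $n$ open balls removed. Rotating $D^2$ gives a loop in $\Diff^+(W_n)$ that performs one full rotation of a frame at a fixed point. So $t_{W_n}$ is trivial.
\end{enumerate}
If $X$ is not spin, the claim follows from Proposition~\ref{prop:stable}, \eqref{equ:twist} and \ref{it:nonspin} for $N=X\sharp W_g$.

Suppose that $X$ is spin. The intersection form of $X\sharp\overline X$ is even and has the diagonal as a Lagrangian, so it is hyperbolic. By Wall \cite[Theorems 2 and 3]{Wall}, closed simply-connected smooth $4$-manifolds with isomorphic forms become diffeomorphic after connected sum with some $W_k$. Thus $Y=\overline X\sharp W_k$ satisfies $X\sharp Y\cong W_n$ for suitable $k$ and $n$. Extend $f$ by the identity over $Y$. By Proposition~\ref{prop:stable}, after increasing $k$ and $n$ this diffeomorphism of $X\sharp Y$ is isotopic to the identity. By \eqref{equ:twist} and \ref{it:W}, the isotopy can be chosen to fix a disc in $Y$. Attach a second copy of $X\sharp D^4$ by connected sum at this disc, and extend the isotopy by the identity. This shows that $f\sharp\id$ is isotopic to the identity, relative to the boundary, on
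\[X\sharp(Y\sharp X\sharp D^4)\cong X\sharp W_{n,1}.\]
The identification is the identity on the first summand, so this diffeomorphism is the stabilisation of $f$.\qed

\begin{rem}
Since every such $f$ is stably trivial relative to the boundary, the correction $\tau$ in the proof of Theorem~\ref{thm:A} can be omitted. This recovers the refinement noted in \cite{KK}, in which the target is the Torelli subgroup of $\pi_0(\Diff_\partial(X\sharp D^4))$.
\end{rem}

\begin{rem}
The number $g$ in Proposition~\ref{prop:stable} is the number of eyes in Theorem~\ref{thm:cerf}, in agreement with \cite[Corollary 2.10]{Gabai}. Like Gabai's argument, ours trivialises the stabilised diffeomorphism. It does not give Quinn's stronger conclusion that the pseudo-isotopy itself is stably trivial, which neither theorem requires.
\end{rem}

\begin{thebibliography}{GGHKP26}

\bibitem[Cer70]{Cerf} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES \textbf{39} (1970), 5--173.

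\bibitem[Gab20]{LBT} D.~Gabai, \emph{The 4-dimensional light bulb theorem}, J. Amer. Math. Soc. \textbf{33} (2020), 609--652.

\bibitem[Gab22]{Gabai} D.~Gabai, \emph{3-spheres in the 4-sphere and pseudo-isotopies of $S^1\times S^3$}, arXiv:2212.02004.

\bibitem[Gay25]{Gay} D.~T. Gay, \emph{Diffeomorphisms of the 4-sphere, Cerf theory and Montesinos twins}, Algebr. Geom. Topol. \textbf{25} (2025), 2817--2849.

\bibitem[GGHKP26]{GGHKP} D.~Gabai, D.~T. Gay, D.~Hartman, V.~Krushkal, and M.~Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, Forum Math. Pi \textbf{14} (2026), e9.

\bibitem[GH26]{GH} D.~Gabai and D.~Hartman, \emph{Sliding 2-handles over 3-handles and the barbell diffeomorphism}, arXiv:2611.14771.

\bibitem[Gia08]{Giansiracusa} J.~Giansiracusa, \emph{The stable mapping class group of simply connected 4-manifolds}, J. Reine Angew. Math. \textbf{617} (2008), 215--235.

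\bibitem[GRW17]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. \textbf{186} (2017), 127--204.

\bibitem[HW73]{HW} A.~Hatcher and J.~Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque \textbf{6} (1973).

\bibitem[KK21]{KK} M.~Krannich and A.~Kupers, \emph{On Torelli groups and Dehn twists of smooth 4-manifolds}, arXiv:2105.08904.

\bibitem[KMPW24]{KMPW} V.~Krushkal, A.~Mukherjee, M.~Powell, and T.~Warren, \emph{Corks for exotic diffeomorphisms}, arXiv:2407.04696.

\bibitem[Kos21]{KosDax} D.~Kosanovi\'c, \emph{On homotopy groups of spaces of embeddings of an arc or a circle: the Dax invariant}, arXiv:2111.03041.

\bibitem[Kos24]{KosFramed} D.~Kosanovi\'c, \emph{On fundamental groups of spaces of framed embeddings of a circle in a 4-manifold}, arXiv:2407.06923.

\bibitem[Kre79]{Kreck} M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, Algebraic topology, Aarhus 1978, Lecture Notes in Math. 763, Springer, 1979, 643--663.

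\bibitem[Mil65]{Milnor} J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem[OP22]{OP} P.~Orson and M.~Powell, \emph{Mapping class groups of simply connected 4-manifolds with boundary}, arXiv:2207.05986.

\bibitem[Qui86]{Quinn} F.~Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. \textbf{24} (1986), 343--372.

\bibitem[Sae06]{Saeki} O.~Saeki, \emph{Stable mapping class groups of 4-manifolds with boundary}, Trans. Amer. Math. Soc. \textbf{358} (2006), 2091--2104.

\bibitem[Wal64a]{WallDiff} C.~T.~C. Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. \textbf{39} (1964), 131--140.

\bibitem[Wal64b]{Wall} C.~T.~C. Wall, \emph{On simply-connected 4-manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

\end{thebibliography}

\end{document}
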